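# Neutrino Quantum Kinetic Equations: Exact Evaluation of the Anisotropic Collision Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the collision term of the neutrino quantum kinetic equations can be evaluated exactly without any symmetry assumption, retaining Pauli blocking and coherence in flavor and spin. For density matrices equal to $e^{-\beta E}$ times a polynomial of degree $N$, the five-dimensional integrals for neutrinos and ultrarelativistic electrons reduce to finite sums of discrete convolutions. All $O(N^3)$ moments of the collision term through order $N+1$ follow in $O(N^4\log N)$ operations, compared with $O(N^8)$ for direct quadrature. There is no momentum cutoff or quadrature error, so conservation laws hold exactly. We prove convergence for general density matrices and extend the method to massive targets with tabulated response functions. We then discuss the one-flavor and symmetric limits.

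## 1 Introduction

Neutrino transport in the early universe, supernovae and neutron-star mergers is governed by quantum kinetic equations (QKEs) for matrices of occupation numbers [1,2]. Blaschke and Cirigliano [3] obtained the collision term with its complete flavor and spin structure. Under isotropy it reduces to two-dimensional integrals, following Ref. [4], and this form is used in precision calculations of neutrino decoupling [5]. For general geometries, Ref. [3] ends with a five-dimensional integral at each momentum, which its authors regarded as intractable in astrophysical codes.

Existing treatments simplify the problem or integrate numerically. QKEs for compact objects have been evolved with isotropic distributions [6], and the neutrino-neutrino term has been summed on a fixed momentum grid [7]. Analytic results for self-interacting neutrinos treat anisotropy at linear order [8,9]. For a classical massless gas, exact results cover the isotropic nonlinear equation [10], the linearized operator [11], and nonlinear anisotropic moments [12]. Numerical kernels for anisotropic classical gases are given in Ref. [13]. These classical results omit the cubic terms produced by Pauli blocking.

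For nonrelativistic scalar distributions with $N^3$ modes, a recent algorithm includes the cubic terms at cost $O(PN^3\log N)$ [14]. It truncates velocity space and approximates the five-dimensional integral with $P$ nodes. A cost of $O(N^4\log N)$ has been reached for a linear approximation of that operator [15].

Here we obtain $O(N^4\log N)$ for the full nonlinear, relativistic, matrix-valued collision term, with no integration error. To our knowledge, no exact evaluation at this cost was available even for one flavor without spin coherence.

We use several known ideas. Two-loop self-energies are products in position space [16]. Massless particles admit an oscillator description [17], and Minkowski space compactifies to the group $U(2)$ [18]. The conformal invariance of the quartic vertex has been exploited for the wave equation [19,20], and Sect. 3.2 is a version of it. Our contributions are the finite formula in the presence of Pauli blocking, flavor and spin, its fast evaluation, and the error estimates.

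Section 2 reviews the collision term, and Sect. 3 derives the general results. Dirac neutrinos and massive targets are treated in Sect. 4. Sections 5 and 6 discuss limiting cases, and Sect. 7 concludes. Technical material is collected in two appendices.

## 2 Review of the collision term

### 2.1 Density matrices and Green's functions

An ensemble of Majorana neutrinos with $n_f$ flavors is described by

$$
F(\vec k)=\begin{pmatrix}f&\phi\\ \phi^\dagger&\bar f^T\end{pmatrix},\tag{2.1}
$$

where the $n_f\times n_f$ blocks describe neutrinos, antineutrinos and spin coherence. As in Ref. [3], neutrino masses are neglected in the collision term. We write $\widetilde{dq}=d^3q/[(2\pi)^3 2E]$.

Let $u=(u_L,u_R)$ be the matrix of helicity spinors, with $u\bar u=\gamma\cdot q$, and let $v=C\bar u^T$. Define

$$
A^-=uF\bar u,\quad B^-=vF^T\bar v,\quad A^+=\gamma\cdot q-A^-,\quad B^+=\gamma\cdot q-B^-.\tag{2.2}
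$$

The mode expansion of the field gives the leading-order Green's functions

$$
G^\pm(q)=2\pi\delta(q^2)\left[\theta(q^0)A^\pm(q)+\theta(-q^0)B^\mp(-q)\right].\tag{2.3}
$$

Massless electrons have the same structure, with $A^-=f_e\,\gamma\cdot q$ and $B^-=\bar f_e\,\gamma\cdot q$. We denote by $\mathcal G^\pm=(A^\pm,B^\pm)$ the collection of these matrices for both species. The electron mass is restored in Sect. 4.

### 2.2 Gain and loss potentials

The collision term is [3]

$$
\mathcal C=\tfrac12\{\Pi^+,F\}-\tfrac12\{\Pi^-,1-F\},\qquad \Pi^\pm=\frac{\bar u\,\tilde\Pi^\pm u}{2E},\tag{2.4}
$$

with loss ($+$) and gain ($-$) self-energies

$$
\tilde\Pi^\pm(k)=\int\frac{d^4q_1d^4q_2d^4q_3}{(2\pi)^8}\,\delta^4(k+q_2-q_1-q_3)\,\mathcal T\big(G^\pm(q_1),G^\mp(q_2),G^\pm(q_3)\big).\tag{2.5}
$$

The two neutrino diagrams and the electron loop give

$$
\begin{aligned}
\mathcal T(G_1,G_2,G_3)=G_F^2\Big\{&2\Gamma_\mu G_1\Gamma_\nu G_2\Gamma^\mu G_3\Gamma^\nu-\Gamma_\mu G_3\Gamma_\nu\,\mathrm{Tr}[\Gamma^\nu G_2\Gamma^\mu G_1]\\
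&-8\sum_{h,h'=L,R}\Gamma_\mu Y_hG_3Y_{h'}\Gamma_\nu\,\mathrm{Tr}[\gamma^\nu P_{h'}G_2^e\gamma^\mu P_hG_1^e]\Big\}.
\end{aligned}\tag{2.6}
$$

Here $\Gamma_\mu=\gamma_\mu(P_L-P_R)$, $Y_R=\sin^2\theta_W$ and $Y_L=Y_R+\frac12\mathrm{diag}(1,-1,-1)$.

Only the three assignments of frequency signs that describe $2\leftrightarrow2$ processes have phase space. After relabeling momenta,

$$
\tilde\Pi^\pm(k)=\int d\Phi\;\mathcal W\big(\mathcal G^\pm(q_1),\mathcal G^\mp(q_2),\mathcal G^\pm(q_3)\big),\tag{2.7}
$$

where

$$
\begin{aligned}
d\Phi&=\widetilde{dq}_1\widetilde{dq}_2\widetilde{dq}_3\,(2\pi)^4\delta^4(k+q_2-q_1-q_3),\\
\mathcal W(\mathcal G_1,\mathcal G_2,\mathcal G_3)&=\mathcal T(A_1,A_2,A_3)+\mathcal T(A_1,B_3,B_2)+\mathcal T(B_2,B_1,A_3).
\end{aligned}
$$

Our derivation uses only that $\mathcal W$ is trilinear with momentum-independent coefficients. Every entry of Eq. (2.7) is therefore a fixed linear combination of scalar integrals

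$$
I[g_1,g_2,g_3](k)=\int d\Phi\;g_1(q_1)g_2(q_2)g_3(q_3).\tag{2.8}
$$

We also need the massless two-body phase space, which is constant inside the forward light cone:

$$
\int\widetilde{dq}_1\widetilde{dq}_3\,(2\pi)^4\delta^4(P-q_1-q_3)=\frac1{8\pi}.\tag{2.9}
$$

## 3 Anisotropic collision term: derivation and general results

The derivation has four steps:

- choosing mode functions that accommodate spin coherence;
- converting the phase-space integral into an integral over $U(2)$;
- showing that only finitely many modes of the Pauli factors contribute;
- evaluating the resulting sums with fast Fourier transforms (FFTs).

### 3.1 Spinor variables and mode functions

Fix any inverse energy scale $\beta>0$ and parameterize null momenta by $\lambda\in\mathbb C^2$:

$$
\beta q^\mu=\lambda^\dagger\sigma^\mu\lambda,\qquad \beta E=|\lambda|^2,\qquad \int\widetilde{dq}=\int\frac{d^4\lambda}{4\pi^4\beta^2}.\tag{3.1}
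$$

Functions of $q$ are functions of $\lambda$ that do not depend on its overall phase. We use the inner product

$$
\langle g,h\rangle=\frac4{\pi^2}\int d^4\lambda\;g^*h=16\pi^2\beta^2\int\widetilde{dq}\;g^*h.\tag{3.2}
$$

For pairs of nonnegative integers $a=(a_1,a_2)$ and $b=(b_1,b_2)$, define the complex Hermite functions by

$$
e^{-|\lambda|^2+\sqrt2(s^T\lambda+\lambda^\dagger t)-s^Tt}=\sum_{a,b}\psi_{ab}(\lambda)\frac{s^at^b}{\sqrt{a!\,b!}}.\tag{3.3}
$$

They form an orthonormal basis (Appendix A), and $\psi_{ab}^*=\psi_{ba}$. The phase-independent ones have $a_1+a_2=b_1+b_2\equiv n$. We call $n$ the level and label these modes by $m=(a_1,a_2,b_1)$.

The modes with $n\le p$ span the space $V_p$ of functions $e^{-\beta E}\times$(polynomial of degree $\le p$ in $q^\mu$). For any polynomially bounded $g$ we set

$$
[g]_m=\langle\psi_m,g\rangle,\qquad [g]'_m=\langle\psi_m^*,g\rangle,\qquad \mathsf P_pg=\sum_{n\le p}[g]_m\psi_m.
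$$

In the chiral representation we can take $u_R=\sqrt{2/\beta}\,(0,\lambda)$ and $u_L=\sqrt{2/\beta}\,(i\sigma^2\lambda^*,0)$. Under $\lambda\to e^{i\chi}\lambda$, the blocks $f,\bar f$ are then invariant, while $\phi\to e^{2i\chi}\phi$.

We say that a state has *degree $N$* if $F$, $f_e$ and $\bar f_e$ equal $e^{-|\lambda|^2}$ times polynomials of degree at most $2N$ in $\lambda,\lambda^*$. Thus $f$ is a combination of $e^{-\beta E}E^jY_{\ell\mu}$ with $\ell\le j\le N$, and $\phi$ has the same form with spin-weighted harmonics. This is Grad's ansatz [21], extended to spin coherence. The spinors in Eq. (2.2) absorb the phase of $\phi$, so every entry of $\mathcal G^-$ lies in $V_{N+1}$.

### 3.2 Phase space as a group integral

To a spacetime point $x$ we associate the matrices

$$
X=\frac{x^0-\vec x\cdot\vec\sigma}{\beta},\qquad U=\frac{1-iX}{1+iX}\in U(2),\tag{3.4}
$$

so that $q\cdot x=\lambda^\dagger X\lambda$. Multiply Eq. (3.3) by $e^{-iq\cdot x}$ and integrate with measure $d^4\lambda/\pi^2$. The integral is Gaussian and equals

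$$
\frac{\exp[2s^T(1+iX)^{-1}t-s^Tt]}{\det(1+iX)}=\frac{\exp(s^TUt)}{\det(1+iX)}.
$$

The numerator generates the Wigner matrices of spin $n/2$:

$$
e^{s^TUt}=\sum_{a,b}D_{ab}(U)\frac{s^at^b}{\sqrt{a!\,b!}}.\tag{3.5}
$$

Consequently, for $g\in V_p$,

$$
\int\widetilde{dq}\;g(q)e^{-iq\cdot x}=\frac{\hat g(U)}{4\pi^2\beta^2\det(1+iX)},\qquad \hat g(U)\equiv\sum_m[g]_mD_m(U).\tag{3.6}
$$

Reversing $x$ replaces $U$ by $U^\dagger$ and conjugates the determinant. Moreover, $\hat g(U^\dagger)=\sum_m[g]'_mD_m(U)^*$.

Take $g_1,\dots,g_4\in V_p$. By Eq. (2.9), the convolution of two measures $g_i\widetilde{dq}$ is a bounded, exponentially decreasing function. Plancherel's theorem therefore expresses $\langle g_4,I\rangle$ as the spacetime integral of four factors (3.6). Their determinants combine into $|\det(1+iX)|^{-4}$.

This is exactly the density of the Haar measure. Indeed,

$$
U^\dagger\delta U=-2i(1-iX)^{-1}\,\delta X\,(1+iX)^{-1},
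$$

and the map $\delta X\mapsto M\delta XM^\dagger$ on Hermitian $2\times2$ matrices has Jacobian $|\det M|^4$. The map (3.4) covers $U(2)$ once, up to a null set. In terms of the eigenvalues $\xi_\pm$ of $X$, the normalization is

$$
\int\frac{d^4x}{|\det(1+iX)|^4}=\frac{\pi\beta^4}4\int_{\mathbb R^2}\frac{(\xi_+-\xi_-)^2\,d\xi_+d\xi_-}{(1+\xi_+^2)^2(1+\xi_-^2)^2}=\frac{\pi^3\beta^4}8.
$$

With $\int dU=1$, we obtain

$$
\langle g_4,I[g_1,g_2,g_3]\rangle=c_0\int dU\;\hat g_4(U)^*\,\hat g_1(U)\,\hat g_2(U^\dagger)\,\hat g_3(U),\qquad c_0=\frac1{128\pi^3\beta^2}.\tag{3.7}
$$

Now introduce Euler variables,

$$
U=\begin{pmatrix}e^{i\alpha_1}&0\\0&e^{i\alpha_2}\end{pmatrix}\begin{pmatrix}\sqrt y&-\sqrt{1-y}\\ \sqrt{1-y}&\sqrt y\end{pmatrix}\begin{pmatrix}e^{i\alpha_3}&0\\0&1\end{pmatrix}.\tag{3.8}
$$

The Haar measure is uniform in the three angles and in $y\in[0,1]$. Equation (3.5) gives $D_m=e^{im\cdot\alpha}d_m(y)$ with real $d_m$. Integrating over the angles,

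$$
[I]_m=c_0\sum_{m_1+m_3=m+m_2}[g_1]_{m_1}[g_2]'_{m_2}[g_3]_{m_3}\int_0^1dy\;d_md_{m_1}d_{m_2}d_{m_3}.\tag{3.9}
$$

Energy-momentum conservation has been replaced by the conservation of three integers. In particular, the levels obey

$$
n_1+n_3=n+n_2.\tag{3.10}
$$

Appendix A shows that each integrand in Eq. (3.9) is a polynomial in $y$ of degree at most $n_1+n_3$.

### 3.3 Pauli-blocking factors

The factors $\mathcal G^+$ contain $\gamma\cdot q$, which does not decay and has infinitely many modes. They are not covered by the preceding argument. However, in both gain and loss terms the two non-decaying factors belong to the same side of the collision. We show that this makes the sums terminate.

Consider

$$
Q(g_1,g_3;g_2,g_4)=\int\widetilde{dk}\;g_4(k)\,I[g_1,g_2,g_3](k).
$$

It is symmetric within each pair of arguments and under exchange of the pairs. Let $g_1\in V_p$ and $g_3\in V_{p'}$, let $g_2,g_4$ be measurable and polynomially bounded, and let $L\ge p+p'$.

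Since $E_1+E_3=E+E_2$, Eq. (2.9) bounds $I$ by $e^{-\beta E}$ times a polynomial. Thus $Q$ converges absolutely, and $I$ is square integrable and determined by its coefficients.

Suppose first that $g_2$ has finitely many modes. Equation (3.10) then implies $I\in V_{p+p'}$, so $g_4$ can be replaced by $\mathsf P_Lg_4$ in $Q$. By symmetry, $g_2$ can be replaced by $\mathsf P_Lg_2$ whenever $g_4$ has finitely many modes.

For general $g_2$, we apply the last statement with $g_4=\psi_m^*$ for every $m$. This gives

$$
I[g_1,g_2,g_3]=I[g_1,\mathsf P_Lg_2,g_3]\in V_{p+p'},\tag{3.11}
$$

and hence

$$
Q(g_1,g_3;g_2,g_4)=Q(g_1,g_3;\mathsf P_Lg_2,\mathsf P_Lg_4).\tag{3.12}
$$

For a state of degree $N$, Eq. (3.11) applies directly to the gain term. It shows that the gain self-energy is itself a finite series:

$$
\tilde\Pi^-\in V_{2N+2}.\tag{3.13}
$$

For the loss coefficient $[\tilde\Pi^+]_m$, we apply Eq. (3.12) with the decaying pair $\psi_m^*$ and $\mathcal G^-(q_2)$. Both Pauli factors can then be truncated at level $n+N+1$ without error. The coefficients of $\gamma\cdot q$ are given in Eq. (A.4).

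### 3.4 General results for the gain and loss self-energies

Choose an output level $K\ge N+1$ and put $L=K+N+1$. Let $(y_j,w_j)$ be the Gauss–Legendre rule on $[0,1]$ with $\lfloor L/2\rfloor+1$ nodes. Let each angle run over $J\ge2L+1$ equally spaced values. Write $\hat{\mathcal G}_L^\pm$ for the transform (3.6) of $\mathsf P_L\mathcal G^\pm$.

**For every state of degree $N$ and every mode of level $n\le K$,**

$$
\boxed{[\tilde\Pi^\pm]_m=\frac{c_0}{J^3}\sum_jw_j\,d_m(y_j)\sum_\alpha e^{-im\cdot\alpha}\,\mathcal W\Big(\hat{\mathcal G}_L^\pm(U),\hat{\mathcal G}_L^\mp(U^\dagger),\hat{\mathcal G}_L^\pm(U)\Big)}\tag{3.14}
$$

**holds exactly, with $U=U(\alpha,y_j)$.**

By Sect. 3.3, only the quadrature remains to be checked. Each component of $m_1+m_3-m_2-m$ lies in $[-2L,2L]$, so the angular sum imposes the selection rule without aliasing. The surviving polynomials in $y$ have degree at most $n_1+n_3\le2N+2$ for the gain term, and at most $n+n_2\le K+N+1$ for the loss term. Neither exceeds $L$, so the Gauss rule is exact.

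Equation (3.14) is evaluated one node $y_j$ at a time, with $J=O(L)$:

1. Generate all $d_m(y_j)$ from the recursion (A.3), in $O(L^3)$ operations.
2. Multiply the input coefficients by $d_m(y_j)$ and apply three-dimensional FFTs, in $O(L^3\log L)$ operations.
3. Evaluate $\mathcal W$ at each grid point, in $O(L^3)$ operations.
4. Transform back, multiply by $w_jd_m(y_j)$ and accumulate, in $O(L^3\log L)$ operations.

There are $O(L)$ nodes. At fixed $n_f$ and $K=O(N)$, the total cost is $O(N^4\log N)$ operations and $O(N^3)$ memory. No collision kernel is stored.

### 3.5 Moments and conservation laws

A moment of order $M$ is specified by a matrix $w$ that transforms like $F$ under the phase of $\lambda$ and is a polynomial of degree at most $2M$ in $\lambda,\lambda^*$. Equation (2.4) gives

$$
\int\frac{d^3k}{(2\pi)^3}\,\mathrm{tr}(w\,\mathcal C)=\frac12\int\widetilde{dk}\;\mathrm{Tr}\Big[\tilde\Pi^+u\{w,F\}\bar u-\tilde\Pi^-u\{w,1-F\}\bar u\Big].\tag{3.15}
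$$

The entries of $u\{w,F\}\bar u$ lie in $V_{N+M+1}$, so only those levels of $\tilde\Pi^+$ contribute. The gain self-energy terminates by Eq. (3.13). **Thus Eq. (3.14) with $K=2N+2$ determines every moment of order $M\le N+1$ exactly.**

Assembling these moments does not increase the order of the cost. After $\tilde\Pi^+$ is truncated, each term in Eq. (3.15) is $e^{-|\lambda|^2}$ or $e^{-2|\lambda|^2}$ times a polynomial of degree $O(N)$. Gauss–Laguerre rules in $|\lambda_1|^2$ and $|\lambda_2|^2$, and a uniform rule in the relative phase, integrate it exactly with $O(N)$ nodes each. At fixed azimuthal number $a_1-b_1$, modes and monomials factorize in $\lambda_1$ and $\lambda_2$. Summing one index at a time therefore gives all monomial moments in $O(N^4)$ operations.

Energy, momentum and lepton number are moments of order at most one. Every conservation law of the exact collision term for these quantities is thus reproduced at every $N$.

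### 3.6 General density matrices

To obtain the collision term as a function of momentum, fix a smooth function $\eta$ that equals one below $1/2$ and zero above $1$. Let $\mathcal C_K$ be Eq. (2.4) with

$$
\tilde\Pi^\pm\to\mathsf S_K\tilde\Pi^\pm\equiv\sum_m\eta(n/K)\,[\tilde\Pi^\pm]_m\,\psi_m.\tag{3.16}
$$

For a state of degree $N$, the function $\mathcal C_{4N+4}$ is computed by Eq. (3.14) and has exact moments through order $N+1$.

Let $\|g\|_s$ be the norm (3.2) of $(1+\beta E)^sg$. Fix an integer $r\ge0$ and put $\|F\|=\|\mathcal G^-\|_{r+6}$, where $F$ now stands for the whole state, including electrons. This norm is finite for any occupations between zero and one that have a finite energy moment of order $2r+13$. Appendix B proves that

$$
\int d^3k\,(1+\beta E)^r\,\big|\mathcal C_K[F]-\mathcal C_K[F']\big|\le c_r\big(1+\|F\|+\|F'\|\big)^3\,\|F-F'\|,\tag{3.17}
$$

with $c_r$ independent of $K$. The same bound holds for $\mathcal C$, and $\mathcal C_K[F]\to\mathcal C[F]$ in the norm on the left.

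Hermite expansions of Schwartz functions converge in every polynomially weighted norm, faster than any power of the truncation order [22]. Since Schwartz functions are dense, every state of finite norm is a limit of states $F_N$ of degree $N$. Equation (3.17) then gives

$$
\int d^3k\,(1+\beta E)^r\,\big|\mathcal C_{4N+4}[F_N]-\mathcal C[F]\big|\longrightarrow0.\tag{3.18}
$$

Neither smoothness nor proximity to equilibrium is required.

For a fixed moment of order $M\le r$, the error is $O(\|F-F_N\|)$ once $N+1\ge M$, because that moment is exact for $F_N$. If $F$ is a Schwartz function of $\lambda$ and $F_N$ is its Hermite truncation, this error decreases faster than any power of $N$. Examples include mixtures of Fermi–Dirac distributions with different temperatures, chemical potentials and flow velocities.

## 4 Dirac neutrinos and massive targets

For Dirac neutrinos, $B^-$ is built from an independent antineutrino density matrix, and the constant vertices in Eq. (2.6) change as described in Sect. 4 of Ref. [3]. The antineutrino self-energies have the form (2.7) with $A\leftrightarrow B$. Since $\mathcal W$ remains trilinear, the results of Sect. 3 carry over.

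Massive electrons and nucleons enter through response functions $R$ of the four-momentum transfer [3]. We regard the matter state as given. The $F$-dependent parts of $[\tilde\Pi^\pm]_m$ are then sums of scattering and pair terms,

$$
\Lambda_\mp(g,h)=\int\widetilde{dk}\,\widetilde{dq}\;g(k)^*R(k\mp q)\,h(q),\qquad g\in V_K,\quad h\in V_{N+1}.\tag{4.1}
$$

We assume only that these integrals converge absolutely. The response may be anisotropic and may include nucleon correlations.

Suppose that $\sum_i\hat g_i(U)^*\hat h_i(U)=0$ for all $U$. Consider the measure induced on $k-q$ by $\sum_ig_i^*h_i\,\widetilde{dk}\,\widetilde{dq}$. Its Fourier transform vanishes by Eq. (3.6), so the measure vanishes and $\sum_i\Lambda_-(g_i,h_i)=0$.

Hence $\Lambda_-$ is a linear functional on the finite-dimensional span of the products $\hat g^*\hat h$. It can be written as an inner product with an element of that span. The same argument applies to $k+q$, with $\hat h(U^\dagger)$ in place of $\hat h(U)$. We find

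$$
\Lambda_-=\int dU\,\hat R_-(U)\,\hat g(U)^*\hat h(U),\qquad \Lambda_+=\int dU\,\hat R_+(U)\,\hat g(U)^*\hat h(U^\dagger).\tag{4.2}
$$

Each integrand is a sum of products of two $D$'s and two $D^*$'s, with total level at most $L$ on each side. The quadrature of Sect. 3.4 is therefore exact. Once the $O(N^4)$ grid values of $\hat R_\mp$ are tabulated, all terms of Eq. (3.15) quadratic in $F$ cost $O(N^4\log N)$.

The other matter terms, including charged-current processes, are constant or linear in $F$. They are given by a fixed vector and a fixed matrix. If the matter is isotropic in the frame used, the matrix splits into $O(N^2)$ angular-momentum blocks of size $O(N)$. The change to that basis has the same block sizes, so these terms cost $O(N^4)$.

For anisotropic neutrinos in isotropic matter, all processes of Ref. [3] thus have exact moments at cost $O(N^4\log N)$, given the matter tables. This count excludes the construction of the tables.

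## 5 One-flavor limit

For one Majorana flavor, the neutrino-neutrino part of $\mathcal W$ takes a compact form. The field has four anticommuting components, so its quartic vertex is proportional to their product. Contracting three lines between two such vertices produces the cofactor matrix of the Green's function. Using $G^\mp(-x)=-C\,G^\pm(x)^TC^{-1}$, we obtain

$$
\tilde\Pi^\pm(x)=-32\,G_F^2\;\mathrm{adj}\,G^\mp(-x),\tag{5.1}
$$

where adj denotes the adjugate of a $4\times4$ matrix.

To fix the coefficient, set all three arguments of Eq. (2.6) equal to $\gamma\cdot z$. Each neutrino diagram gives $-16G_F^2z^2\,\gamma\cdot z$, while $\mathrm{adj}(\gamma\cdot z)=z^2\,\gamma\cdot z$.

The $2\leftrightarrow2$ terms contain exactly one negative-frequency factor. The summand in Eq. (3.14) is therefore

$$
\mathcal W=-32\,G_F^2\,\frac{d}{d\epsilon}\,\mathrm{adj}\Big[\hat B_L^\pm(U)+\epsilon\,\hat A_L^\mp(U^\dagger)\Big]_{\epsilon=0}.\tag{5.2}
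$$

This expression includes $\nu\nu$ and $\nu\bar\nu$ scattering and all spin-coherence terms.

## 6 Symmetric limits and an analytic check

For axially symmetric states, only modes with $|a_1-b_1|\le1$ occur in $\mathcal G^\pm$. The convolutions become two-dimensional. With the $d_m$ tabulated, Eq. (3.14) costs $O(N^3\log N)$.

The isotropic modes are $\sum_a\psi_{aa}=(-1)^ne^{-\beta E}L_n^{(1)}(2\beta E)$, summed at level $n$. Their transforms are the characters $\chi_n$. The Clebsch–Gordan series gives

$$
\int dU\,\chi_{n_1}\chi_{n_3}\chi_{n_2}^*\chi_n^*=\big[\min(n,n_1,n_2,n_3)+1\big]\,\delta_{n_1+n_3,\,n+n_2}.\tag{6.1}
$$

This recovers the coupling of Ref. [20]. It is the discrete counterpart of the massless kernel $D_1=\min_iE_i$ of Ref. [4].

As an anisotropic check, take $g_1=g_3=\beta q^ze^{-\beta E}$ and $g_2=e^{-\beta E}$. Then $\hat g_1=(U_{11}-U_{22})/2$ and $\hat g_2=1$. Equation (3.9) requires only $\int_0^1y^2dy=1/3$ and $\int_0^1y(2y-1)\,dy=1/6$. It yields

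$$
I=\frac{c_0}{12}\big(\psi_{20,20}+\psi_{02,02}-\psi_{11,11}\big)=\frac{c_0}{12}\,e^{-\beta E}\big(1-2\beta E+2\beta^2k_z^2\big).\tag{6.2}
$$

The integral can also be done directly. At fixed $P=k+q_2$, the two-body average of $q_1^zq_3^z$ is $(2P_z^2-P^2)/12$. The remaining measure $e^{-2\beta E_2}\widetilde{dq}_2/(8\pi)$ has total weight $c_0$. It gives the averages $\langle P^2\rangle=2E/\beta$ and $\langle P_z^2\rangle=k_z^2+1/(2\beta^2)$. These reproduce Eq. (6.2), including its normalization.

## 7 Discussion and conclusions

We have reduced the anisotropic collision integrals of Ref. [3] to finite sums. The main findings are:

- For states of degree $N$, the gain self-energy is a finite series, and each coefficient of the loss self-energy is a finite sum. Equation (3.14) gives both, with all nonlinear flavor and spin terms.
- All moments through order $N+1$ are obtained exactly in $O(N^4\log N)$ operations. Direct quadrature with $N$ nodes per dimension at $O(N^3)$ momenta takes $O(N^8)$ operations and is approximate.
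- The construction converges for every state of finite weighted norm. The error in a fixed moment comes only from approximating the state.
- Massive targets are included through tables that do not depend on the neutrino state.

The results concern the evaluation of the collision term in exact arithmetic. We have not benchmarked an implementation or proved the stability of a time integration. As with other polynomial moment methods, truncating $F$ does not guarantee $0\le F\le1$ or entropy increase, and narrow beams will require large $N$. These questions should be addressed when the method is applied to neutrino decoupling and the supernova halo.

## Appendix A: Properties of the mode functions

The inner product of two generating functions (3.3) is a Gaussian integral equal to $\exp(s'^\dagger s+t'^\dagger t)$. This proves orthonormality. The modes span all polynomials times $e^{-|\lambda|^2}$, so they are complete. Explicitly,

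$$
\psi_{ab}=e^{-|\lambda|^2}\prod_{i=1}^2h_{a_ib_i}(\sqrt2\lambda_i),\qquad h_{jl}(z)=(-1)^l\sqrt{\frac{l!}{j!}}\;z^{j-l}L_l^{(j-l)}(|z|^2)\quad(j\ge l),\tag{A.1}
$$

with $h_{lj}=h_{jl}^*$. Differentiating Eq. (3.3) with respect to $s_i$ gives

$$
\sqrt2\,\lambda_i\psi_{ab}=\sqrt{a_i+1}\;\psi_{a+e_i,b}+\sqrt{b_i}\;\psi_{a,b-e_i},\tag{A.2}
$$

where $e_i$ are the unit vectors. This relation and its conjugate convert the coefficients of $F$ into those of $\mathcal G^-$ in $O(N^3)$ operations.

Applying $s\cdot\partial_s$ to Eq. (3.5) gives the standard recursion [23]

$$
nD_{ab}=\sum_{i,j}\sqrt{a_ib_j}\;U_{ij}\,D_{a-e_i,\,b-e_j},\qquad D_{00}=1.\tag{A.3}
$$

By induction, $d_m$ is homogeneous of degree $n$ in $\sqrt y$ and $\sqrt{1-y}$, and the power of $\sqrt{1-y}$ has the parity of $a_1+b_1$. In the fourfold product of Eq. (3.9), the selection rule makes this power even and the total degree $2(n_1+n_3)$. The product is therefore a polynomial in $y$ of degree at most $n_1+n_3$.

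Finally, Eq. (3.6) gives $\langle\psi_{ab},e^{-i\lambda^\dagger X\lambda}\rangle=4D_{ba}(U)/\det(1+iX)$. Differentiating at $X=0$,

$$
[\beta q^\mu]_{ab}=8\left(\delta^\mu_0\,\delta_{ab}+\frac d{d\epsilon}D_{ba}(e^{\epsilon\sigma^\mu})\Big|_{\epsilon=0}\right).\tag{A.4}
$$

## Appendix B: Error estimates

Write $\rho=1+\beta E$. The constants $c$ below are independent of $K$ and of the state.

**Self-energies.** Apply the Cauchy–Schwarz inequality to the pairs $(q_1,q_3)$ and $(q_2,k)$, as in Ref. [24]. Equation (2.9) gives

$$
Q(|g_1|,|g_3|;|g_2|,|g_4|)\le c\prod_{i=1}^4\|g_i\|_0.
$$

Energy conservation implies $\rho_k,\rho_2\le\rho_1\rho_3$ and $\rho_1,\rho_3\le\rho_k\rho_2$. Moving weights from one pair to the other and using duality, we obtain, for $s\ge0$,

$$
\|I\|_s\le c\,\|g_1\|_{s+3}\|g_2\|_{-3}\|g_3\|_{s+3},\qquad \|I\|_{-6}\le c\,\|g_1\|_{-3}\|g_2\|_6\|g_3\|_{-3}.\tag{B.1}
$$

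The norm $\|\gamma\cdot q\|_{-3}$ is finite. Hence $\|\tilde\Pi^-\|_{r+3}$ and $\|\tilde\Pi^+\|_{-6}$ are both controlled by $\|F\|$.

**The smooth cutoff.** Extend $\mathsf S_K$ to all functions on $\mathbb C^2$ as $\eta(\mathcal N/2K)$, where $\mathcal N=a_1+a_2+b_1+b_2$. By Eq. (A.2), multiplication by $\lambda_i$ or $\lambda_i^*$ is a sum of ladder operators. Commuting a ladder operator with a function of $\mathcal N$ gives a finite difference of that function times the ladder operator. Commuting two ladder operators gives a constant.

Each term in a repeated commutator of $\mathsf S_K$ with coordinates therefore contains a difference of some order $j\ge1$ and at most $j$ ladder operators. The difference is $O(K^{-j})$. It is supported at $\mathcal N=O(K)$, where each ladder operator is $O(K^{1/2})$. Commutators of any fixed order are thus bounded uniformly in $K$.

For integer $s\ge0$, commuting the polynomial $\rho^s$ through $\mathsf S_K$ gives

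$$
\|\mathsf S_Kg\|_s\le c_s\|g\|_s.\tag{B.2}
$$

Duality extends this bound to negative integers $s$. Finite mode sums are dense in each of these norms, and $\mathsf S_K$ leaves any such sum unchanged for large $K$. It follows that $\|\mathsf S_Kg-g\|_s\to0$ whenever $\|g\|_s$ is finite.

**The collision term.** The Hilbert–Schmidt norms satisfy $|A^-|=2E|F|$. Equation (2.4) and the Cauchy–Schwarz inequality then give

$$
\int d^3k\,\rho^r|\mathcal C_K|\le c\Big[\|F\|\,\|\mathsf S_K\tilde\Pi^+\|_{-6}+(1+\|F\|)\,\|\mathsf S_K\tilde\Pi^-\|_{r+3}\Big].\tag{B.3}
$$

The estimates (B.1)–(B.3) hold separately for each multilinear term, and each term contains at most four factors of the state. Changing one factor at a time proves Eq. (3.17). Omitting $\mathsf S_K$ gives the same bound for $\mathcal C$. Replacing $\mathsf S_K$ by $\mathsf S_K-1$ in Eq. (B.3) proves $\mathcal C_K[F]\to\mathcal C[F]$.
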